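\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bdy}{\partial}
\newcommand{\wtilde}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Symplectic rational blowdowns from a K\"ahler potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Symington's theorem that the generalized rational
blowdown is a symplectic surgery, using one explicit K\"ahler potential in place
of neighborhood theorems and Lagrangian fibrations.
\end{abstract}

\subjclass[2020]{57K43, 53D35, 32S30}
\keywords{Symplectic surgery, rational blowdown, K\"ahler potential}

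\maketitle

\section{Introduction}

Many of the known exotic $4$-manifolds are built by rational blowdown. This
surgery, due to Fintushel and Stern~\cite{FS} and generalized by J.~Park~\cite{Park},
exchanges a neighborhood of a chain of spheres for one of the rational homology
balls of Casson and Harer~\cite{CH}. Symington proved that the result is
symplectic when the spheres are, first for the chains of Fintushel and
Stern~\cite{Sym1} and then for all of Park's~\cite{Sym2}.

Her proof puts the symplectic form near the spheres into a toric normal form, and
builds the ball from a Lagrangian fibration with a nodal fiber;
see~\cite{Evans} for a modern treatment of these fibrations. Gay and
Stipsicz~\cite{GS} and H.~Park and Stipsicz~\cite{PS} extended the theorem to
other negative definite configurations. They also start from a normal form, and
they recognize the contact structure on the boundary by means of open books.
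McLean~\cite[Section 5]{McL} showed that the normal form can be avoided (see
also~\cite{LM}). He fixes a function with logarithmic poles along the
configuration, and corrects a primitive of the symplectic form by local
constructions until its expanding vector field is transverse to the level sets.
He then proves a uniqueness theorem for the resulting contact manifold and
compares it with the link of a singularity. Here we show that for a chain of
spheres all of this can be replaced by one formula and one linear interpolation.

To state the theorem, fix relatively prime integers $n>m\ge1$ and write
\[
\frac{n^2}{nm-1}=b_1-\cfrac{1}{b_2-\cfrac{1}{\cdots-\cfrac{1}{b_k}}}\ ,
\qquad b_j\ge2 .
\]

\begin{defn}
The manifold $C_{n,m}$ is the linear plumbing of disk bundles over oriented
spheres $S_1,\dots,S_k$ with $S_j\cdot S_j=-b_j$ and $S_j\cdot S_{j+1}=1$.
We put $\Sigma=S_1\cup\dots\cup S_k$ and call the points $S_j\cap S_{j+1}$
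{\it nodes}.
\end{defn}

The lens space $\bdy C_{n,m}=L(n^2,nm-1)$ is also the boundary of the rational
ball $B_{n,m}$, which is described in Section~\ref{ball.sec}.

\begin{defn}
A {\it generalized rational blowdown} of $M$ along an orientation preserving
embedding $\psi\colon C_{n,m}\to M$ is a manifold
\[
\wtilde M=(M-\psi(\Sigma))\cup_\phi B_{n,m},
\]
where $\phi$ is an orientation preserving diffeomorphism from
$\psi(C_{n,m}-\Sigma)$ onto a collar of $\bdy B_{n,m}$.
\end{defn}

As usual, a symplectic manifold or submanifold is understood to be oriented by
the symplectic form.

\begin{thm}[Symington]\label{main.thm}
Let $(M,\omega)$ be a symplectic $4$-manifold and let $\psi\colon C_{n,m}\to M$
be an orientation preserving embedding for which the oriented spheres $\psi(S_j)$
are symplectic. Then one can choose a symplectic form on $B_{n,m}$ and the map
$\phi$ so that $\phi$ is symplectic. Thus $\wtilde M$ has a symplectic form that
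restricts to $\omega$ on $M-\psi(\Sigma)$ and to the chosen form on $B_{n,m}$.
\end{thm}

The areas of the spheres are arbitrary. We do not assume that the spheres meet
orthogonally, and we do not perturb them.

The idea of the proof is to fit the function to the symplectic form, rather than
the primitive to the function. We write down a function $\rho$ with logarithmic
poles along $\Sigma$ such that $dd^c\rho$ is a K\"ahler form giving each sphere
the same area as $\omega$ does. By de Rham's theorem,
\[
\omega=d(d^c\rho+\beta)
\]
with $\beta$ smooth across $\Sigma$. Near $\Sigma$ the bounded form $\beta$ is
negligible beside $d^c\rho$, so the forms $d^c\rho+s\beta$, $0\le s\le1$, are all
contact forms on a low level set of $\rho$. This shows at once that the level set
is convex and that its contact structure is the one filled by $B_{n,m}$.

The comparison of a logarithmic pole with a bounded error comes from
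McLean~\cite{McL}, whose work is the closest to ours, and the use of a Milnor
fiber as the filling is as in~\cite{GS,PS}. What we add is the choice of $\rho$
and the resulting proof of Proposition~\ref{convex.prop}. The only theorem we
need from symplectic or contact topology is Gray's stability theorem.

\section{Background}

On a complex surface with complex structure $J$ we set
$\gamma^c=-\frac1{4\pi}\gamma\circ J$ for a real covector $\gamma$, and
$d^ch=(dh)^c$ for a function $h$. With this normalization the Fubini--Study form
$dd^c\log(1+|w|^2)$ has total area $1$. A function $h$ is {\it strictly
plurisubharmonic} if $dd^ch$ is positive on every complex line. If
$\omega=d\lambda$ is symplectic, the {\it expanding vector field} $Z$ of
$\lambda$ is defined by $\iota_Z\omega=\lambda$.

We will use the following standard facts, all in real dimension four.

\begin{enumerate}
\item\label{contact.it}
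If $dh\wedge\lambda\wedge d\lambda>0$ along a level set of $h$, then the level
set is regular and $\lambda$ restricts to a contact form on it. When
$\omega=d\lambda$ is symplectic this inequality says that $dh(Z)>0$, because
$2\,dh\wedge\lambda\wedge\omega=dh(Z)\,\omega^2$.

\item\label{line.it}
The kernel of a covector $\gamma\ne0$ contains a unique complex line $L_\gamma$,
and a $2$-form $\sigma$ satisfies $\gamma\wedge\gamma^c\wedge\sigma>0$ exactly
when it is positive on $L_\gamma$. (Choose complex linear coordinates with
$\gamma=dx_1$.) In particular, if $h$ is strictly plurisubharmonic, then
(\ref{contact.it}) applies to $\lambda=d^ch$ along every regular level set.

\item\label{gray.it}
Write $(Y_0,\alpha_0)\sim(Y_1,\alpha_1)$ if there is a diffeomorphism
$g\colon Y_0\to Y_1$ such that $g^*\alpha_1$ is $\alpha_0$ times a positive
function. Gray's theorem \cite[Theorem 2.2.2]{Geiges} says that this holds for
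the two ends of any smooth family $(Y_s,\alpha_s)$ of closed manifolds with
contact forms.

\item\label{flow.it}
Suppose $(W,d\lambda)$ is symplectic and $Z$ points outward along $\bdy W$. The
backward flow of $Z$ embeds an open neighborhood of $\{0\}\times\bdy W$ in
$(-\infty,0]\times\bdy W$ into $W$. Since $\mathcal L_Z\lambda=\lambda$ and
$\lambda(Z)=0$, we have $\lambda=e^t\lambda|_{\bdy W}$ in these {\it flow
coordinates}. They cover every point whose forward trajectory reaches $\bdy W$.
If $W$ is compact, they are defined on all of $(-\infty,0]\times\bdy W$.
\end{enumerate}

\section{Symplectic models}

We first describe complex models for the cone on the lens space and for
$C_{n,m}$, and define $\rho$. We then use $\rho$ to find a convex neighborhood of
the spheres, and match its boundary with that of the rational ball.

\subsection{K\"ahler models}

\begin{example}[The cone]
The group $\Gamma$ of $n^2$-th roots of unity acts freely on $\bC^2-0$ by
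$\zeta\cdot(u,v)=(\zeta u,\zeta^{nm-1}v)$. The quotient
\[
V=(\bC^2-0)/\Gamma\cong L(n^2,nm-1)\times(0,\infty)
\]
is a complex surface, ruled by the images of the real rays from the origin.
\end{example}

\begin{example}[The chain of spheres]
Define integers $p_j,q_j$, $0\le j\le k+1$, by
\[
(p_0,q_0)=(n^2,0),\qquad (p_1,q_1)=(nm-1,1),
\]
and $(p_{j+1},q_{j+1})=b_j(p_j,q_j)-(p_{j-1},q_{j-1})$. The $p_j$ decrease
strictly to $p_{k+1}=0$, the $q_j$ increase strictly to $q_{k+1}=n^2$, and
$p_jq_{j+1}-p_{j+1}q_j=n^2$. The monomials $f_j=u^{p_j}/v^{q_j}$ are
$\Gamma$-invariant and satisfy $f_{j-1}f_{j+1}=f_j^{b_j}$.

Let $R$ be the complex surface obtained from copies $U_0,\dots,U_k$ of $\bC^2$,
with coordinates $(\xi_i,\eta_i)$, by the identifications
\[
(\xi_j,\eta_j)=(1/\eta_{j-1},\ \xi_{j-1}\eta_{j-1}^{b_j}).
\]
It contains the chain $\Sigma$ of spheres $S_j=\{\xi_{j-1}=0\}\cup\{\eta_j=0\}$,
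$1\le j\le k$. This is the classical Hirzebruch--Jung resolution of
$\bC^2/\Gamma$ (\cite{Hir}, \cite[Section 2.6]{Fulton}; the notation is close to
Reid's~\cite{Reid}). That is, the formulas
\[
(\xi_i,\eta_i)=(f_i,\ 1/f_{i+1})
\]
identify $V$ with $R-\Sigma$, a point tends to $\Sigma$ exactly when
$(u,v)\to0$, and
\[
C=\Sigma\cup\{|u|^2+|v|^2\le1\}\subset R
\]
is the plumbing $C_{n,m}$, with $C$ and the spheres carrying their complex
orientations.
\end{example}

Given positive numbers $a_1,\dots,a_k$, define a smooth function on $V$ by
\begin{equation}\label{rho.eq}
\rho=|u|^{2n^2}+|v|^{2n^2}+\sum_{j=1}^k a_j\log\bigl(|u|^{2p_j}+|v|^{2q_j}\bigr).
\end{equation}
It has positive derivative along each ray, tends to $-\infty$ as $(u,v)\to0$, and
tends to $+\infty$ as $(u,v)\to\infty$.

\begin{lemma}\label{rho.lem}
In each chart $U_i$, with coordinates $(\xi,\eta)=(\xi_i,\eta_i)$, we have
\begin{equation}\label{pole.eq}
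\rho=\kappa\log|\xi|+\kappa'\log|\eta|+h,
\end{equation}
where $h$ is smooth on $U_i$. Each of the constants $\kappa,\kappa'$ is positive
if the corresponding coordinate axis lies in $\Sigma$, and is zero otherwise.
Moreover, $dd^c\rho$ extends to a K\"ahler form $\omega_0$ on $R$ with
$\int_{S_j}\omega_0=a_j$.
\end{lemma}

\begin{proof}
Put $F_j=f_j$ for $j\le i$ and $F_j=1/f_j$ for $j>i$, so that $F_i=\xi$ and
$F_{i+1}=\eta$. Each $f_j$ is a Laurent monomial in $\xi,\eta$. Comparing powers
of $u$ and $v$, we find that its exponents are
\[
(p_jq_{i+1}-p_{i+1}q_j)/n^2\qquad\text{and}\qquad(p_jq_i-p_iq_j)/n^2 .
\]
As $p$ decreases and $q$ increases, every $F_j$ has nonnegative exponents, and is
divisible by $\eta$ unless $j=i$. So
\[
h=|F_0|^2+|F_{k+1}|^2+\sum_{j=1}^k a_j\log(1+|F_j|^2)
\]
is smooth on $U_i$. The difference $\rho-h$ is a linear combination of $\log|u|$
and $\log|v|$, hence of $\log|\xi|$ and $\log|\eta|$. This gives~\eqref{pole.eq}.
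The claim about $\kappa,\kappa'$ holds because $\rho$ is smooth off $\Sigma$ and
tends to $-\infty$ at $\Sigma$.

By~\eqref{pole.eq}, $dd^c\rho$ extends over $U_i$ as $dd^ch$. Every term of $h$
is plurisubharmonic, and the terms involving $F_i$ and $F_{i+1}$ are strictly
subharmonic functions of $\xi$ and of $\eta$ respectively. Hence $dd^ch$ is
K\"ahler. Finally, for $i\ge1$ the axis $\{\eta=0\}$ is $S_i$ minus a point, and
there $h=a_i\log(1+|\xi|^2)$. So $S_i$ has area $a_i$.
\end{proof}

\subsection{Neighborhood of the spheres}

In this subsection $\omega$ is a symplectic form on $C$ that induces the complex
orientations of $C$ and of the spheres. The only preparation it needs is some
linear algebra at the nodes (compare~\cite{Gompf}).

\begin{lemma}\label{node.lem}
After pulling back by a diffeomorphism of $C$ that is supported near the nodes
and preserves each oriented sphere, $\omega$ is positive on every complex line in
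the tangent space at each node.
\end{lemma}

\begin{proof}
A node is the origin of a chart, in which the two spheres are the coordinate
axes. Write $\xi=x_1+iy_1$ and $\eta=x_2+iy_2$, and let
$G=GL^+(2,\bR)\times GL^+(2,\bR)$ act linearly, one factor on each axis. Rescale
the axes so that $\omega$ is standard on each at the origin, then rotate them so
that the $2\times2$ matrix pairing them is diagonal. At the origin we now have
\[
\omega=dx_1\wedge dy_1+dx_2\wedge dy_2+c_1\,dx_1\wedge dx_2+c_2\,dy_1\wedge dy_2,
\]
and $\omega^2>0$ means $c_1c_2<1$. The map $(x_1,y_1)\mapsto(tx_1,y_1/t)$, $t>0$,
changes $(c_1,c_2)$ to $(tc_1,c_2/t)$, so we can arrange that $|c_1+c_2|<2$. Then
for $w=(x_1,y_1,x_2,y_2)\neq0$,
\[
\omega(w,Jw)=|w|^2+(c_1+c_2)(y_1x_2-x_1y_2)>0 .
\]

Join the identity to the element of $G$ that we have used by a path in $G$. The
path is generated by linear vector fields tangent to both axes. Multiplying them
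by a bump function equal to $1$ near the origin, and integrating, gives the
diffeomorphism.
\end{proof}

\begin{prop}\label{convex.prop}
Suppose $\omega$ is as in the conclusion of Lemma~\ref{node.lem}, and define
$\rho$ by~\eqref{rho.eq} with $a_j=\int_{S_j}\omega$. Then $\omega$ has a
primitive $\lambda$ on $C-\Sigma$ such that, for all sufficiently negative $c$,
its expanding vector field satisfies $d\rho(Z)>0$ on $\{\rho\le c\}$, and on
$Y=\{\rho=c\}$ we have $(Y,\lambda|_Y)\sim(Y,d^c\rho|_Y)$.
\end{prop}

\begin{proof}
The spheres span $H_2(C;\bR)$, and $\omega$ and $\omega_0$ give them the same
areas. Hence $\omega-\omega_0=d\beta$ for a smooth $1$-form $\beta$ on $C$. For
$0\le s\le1$ put
\[
\lambda_s=d^c\rho+s\beta,\qquad \omega_s=(1-s)\omega_0+s\omega,
\]
so that $d\lambda_s=\omega_s$ on $C-\Sigma$. We claim that on some punctured
neighborhood of $\Sigma$,
\begin{equation}\label{key.eq}
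d\rho\wedge\lambda_s\wedge\omega_s>0\qquad\text{for all }s\in[0,1].
\end{equation}

If not, the inequality fails at a sequence of points converging to some
$w\in\Sigma$, with parameters converging to some $s$. Work in a chart containing
$w$. By~\eqref{pole.eq}, $|d\rho|\to\infty$ along the sequence, and we may assume
that $d\rho/|d\rho|$ converges to a unit covector $\gamma$ at $w$. Divide the
left side of~\eqref{key.eq} by $|d\rho|^2$. Since $\beta$ is bounded, in the
limit we get
\[
\gamma\wedge\gamma^c\wedge\omega_s\le0 .
\]
On the other hand, $\omega$ is positive on the complex line $L_\gamma$. If $w$ is
a node, this is our hypothesis. If $w$ is not a node, then only one logarithm
in~\eqref{pole.eq} is singular at $w$, and the derivatives of $\rho$ in the other
coordinate stay bounded. So $L_\gamma=T_w\Sigma$, on which $\omega$ is positive
because the spheres are symplectic. The K\"ahler form $\omega_0$ is also positive
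on $L_\gamma$, and hence so is $\omega_s$. This contradicts
fact~(\ref{line.it}) and proves the claim.

Let $\lambda=\lambda_1$, and take $c$ so negative that $\{\rho\le c\}$ lies in
the interior of $C$ and \eqref{key.eq} holds there. By fact~(\ref{contact.it}),
$d\rho(Z)>0$ on this set and every $\lambda_s|_Y$ is a contact form. Gray's
theorem finishes the proof.
\end{proof}

\subsection{Symplectic rational balls}\label{ball.sec}

We use Wahl's model for the rational ball \cite[Example 5.9.1]{Wahl}. The $n$-th
roots of unity, which we denote by $\bZ_n$, act freely on $\bC^3-0$ by
$\tau\cdot(x,y,z)=(\tau x,\tau^{-1}y,\tau^mz)$. They preserve both $xy-z^n$ and
$r=|x|^2+|y|^2+|z|^2$. Let
\[
V_t=\{(x,y,z)\ne0\mid xy=z^n+t\}/\bZ_n .
\]
These are smooth complex surfaces, on which $r$ is strictly plurisubharmonic.
The map $(x,y,z)=(u^n,v^n,uv)$ is the quotient by the subgroup of order $n$ in
$\Gamma$, and the rest of $\Gamma$ acts through $\tau=\zeta^n$. So this map
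identifies $V$ with $V_0$.

On $V$ the function $r=|u|^{2n}+|v|^{2n}+|uv|^2$ has positive derivative along
rays. In particular $1$ is a regular value of $r$ on $V_0$, and so also on $V_t$
for all $t$ in some interval $[0,\eps]$, $\eps>0$. Put
\[
B_{n,m}=V_\eps\cap\{r\le1\}.
\]
This is a compact manifold with symplectic form $dd^cr$, and the expanding vector
field of $d^cr$ points outward along its boundary by facts (\ref{contact.it})
and~(\ref{line.it}).

The $n$-fold cover of $B_{n,m}$ is the Milnor fiber of $xy-z^n$, which is
homotopy equivalent to a wedge of $n-1$ two-spheres~\cite{Milnor}. Therefore
$B_{n,m}$ has Euler characteristic $1$ and rational homology only in degrees $0$
and $2$, so it is a rational ball. It is well known to be the manifold used
in~\cite{CH,FS,Park} and in~\cite{Sym2}; see \cite[Proposition 3.1]{LeM} and
\cite[Section 7.4]{Evans}. These two references serve only to match the
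descriptions.

The next lemma is a case of the familiar fact that the contact structure on a
link does not depend on the function used to define it (compare~\cite{CNP}).

\begin{lemma}\label{ball.lem}
For every $c$, the hypersurface $Y=\{\rho=c\}$ satisfies
\[
(Y,d^c\rho|_Y)\sim(\bdy B_{n,m},d^cr|_{\bdy B_{n,m}}).
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$ the function $\rho_s=(1-s)(\rho-c)+s(r-1)$ is strictly
plurisubharmonic on $V$. Along each ray it has positive derivative and passes
from negative to positive values. Its zero sets therefore form a smooth family of
closed manifolds, with contact forms $d^c\rho_s$, that joins $Y$ to
$V_0\cap\{r=1\}$. Continue with the family $V_t\cap\{r=1\}$, $0\le t\le\eps$,
with contact forms $d^cr$. Now apply Gray's theorem to each family.
\end{proof}

\section{The symplectic surgery}

It remains to glue along the contact boundaries, which we do in the usual way
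(see~\cite{Etnyre}). Following the expanding flow all the way to the spheres lets
us keep $\omega$ on their entire complement.

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Identify $\psi(C_{n,m})$ with $C$ so that the conclusion of Lemma~\ref{node.lem}
holds. Take $\rho$, $\lambda$, $c$ and $Y$ from Proposition~\ref{convex.prop},
and let $W=\{\rho\le c\}\subset C-\Sigma$. By that proposition and
Lemma~\ref{ball.lem}, there is a diffeomorphism $g\colon Y\to\bdy B_{n,m}$ with
\[
g^*\mu=e^{\ell}\,\lambda|_Y,\qquad\text{where }\mu=K\,d^cr .
\]
Here $\ell$ is a function on $Y$, and we choose the constant $K>0$ large enough
that $\ell>0$.

Since $d\rho(Z)>0$ on $W$ and the sets $\{c'\le\rho\le c\}$ are compact, every
forward trajectory of $Z$ in $W$ reaches $Y$. So the flow coordinates of
fact~(\ref{flow.it}) cover $W$. In these coordinates, and in those of
$(B_{n,m},d\mu)$, define
\[
\phi_0\colon W\to B_{n,m},\qquad \phi_0(t,w)=(t-\ell(w),\,g(w)).
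\]
This is an embedding with $\phi_0^*\mu=e^{t-\ell}g^*\mu=\lambda$, so it is
symplectic. Its image is a neighborhood of the boundary in the domain
$B'\subset B_{n,m}$ obtained by deleting the collar
$\{(t,g(w))\mid t>-\ell(w)\}$. Hence
\[
B=B'\cup_{\phi_0}(C-\Sigma)
\]
has a symplectic form equal to $d\mu$ on $B'$ and to $\omega$ on $C-\Sigma$.

The rays of $V$ show that $C\cap\{\rho\ge c\}\cong Y\times[0,1]$. Thus $B$ is
obtained from $B_{n,m}$ by removing one collar and attaching another, and so is
diffeomorphic to $B_{n,m}$. The rays also show that $C-\Sigma$ is a collar of
$\bdy B$. The inclusion $C-\Sigma\to B$ is the required map $\phi$.
\end{proof}

The proof also gives the convexity statements of~\cite{Sym2}. The spheres have
arbitrarily small neighborhoods $\Sigma\cup W$ with convex boundary, and the
surgery replaces such a neighborhood by the convex domain $B'$ in the Milnor
fiber, equipped with a multiple of the Euclidean symplectic form.

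The special form of the fraction $n^2/(nm-1)$ was needed only in
Section~\ref{ball.sec}. Lemma~\ref{rho.lem} and Proposition~\ref{convex.prop}
hold, with the same proofs, for any linear chain of symplectic spheres that meet
positively and have self-intersections at most $-2$.

\end{document}
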